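\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bfR}{{\mathbf R}}
\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfZ}{{\mathbf Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[A trace formula and closed Fedosov star products]{A trace formula for quantum moment maps and the existence of closed Fedosov star products}
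\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The normalized trace of every star power of a quantum moment map is computed as an equivariant characteristic number (Theorem \ref{thm:trace}). In dimension $2m$ this reduces the obstruction of Futaki and La Fuente-Gravy to the closedness of $\ast_{\nabla,0}$ to $\lfloor (m+1)/2\rfloor$ explicit characters. For tori, and more generally for saturated groups, we prove that there is no other obstruction when the connection is allowed to be a formal series (Theorem \ref{thm:closed}). The main step is to determine the image of the Cahen--Gutt moment map (Theorem \ref{thm:image}). In particular every compact symplectic manifold has a symplectic connection of constant momentum. Without saturation there are further obstructions (Theorem \ref{thm:example}).
\end{abstract}

\maketitle

\section{Introduction}

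Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2m$. We write $dV=\omega^m/m!$ and define $X_f$ by $i(X_f)\omega=df$. A symplectic connection $\nabla$ and a closed formal $2$-form $\Omega=\nu\Omega_1+\nu^2\Omega_2+\cdots$ determine the Fedosov star product $\ast_{\nabla,\Omega}$ on $C^\infty(M)[[\nu]]$, see \cite{Fed}. Its normalized trace has the form
$$\Tr(F)=\frac1{(2\pi\nu)^m}\int_M F\rho^{\nabla,\Omega}\,dV,\qquad \rho^{\nabla,\Omega}=1+O(\nu),$$
and the star product is \emph{closed} \cite{CFS} when the trace density $\rho^{\nabla,\Omega}$ is a formal constant. Closed star products always exist \cite{OMY}, but it is a different matter to find one of the form $\ast_{\nabla,0}$. Indeed, by \cite{L1}, the first nontrivial coefficient of $\rho^{\nabla,0}$ is a multiple of the Cahen--Gutt momentum $\cM(\nabla)$, the moment map for the action of Hamiltonian diffeomorphisms on symplectic connections \cite{CG}.

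Let a compact connected Lie group $G$, possibly trivial, act effectively on $M$ preserving $\omega$ and $\Omega$. We assume throughout that there is a \emph{quantum moment map}, that is, an equivariant linear map $\g\ni X\mapsto\mu_X=\mu_X^0+\nu\mu_X^1+\cdots$ with
$$d\mu_X=i(X)(\omega-\Omega).$$
Futaki and La Fuente-Gravy \cite[Theorem 1.3]{FL} proved that, under the normalization
\begin{equation}\label{norm}
\int_M\mu_X(\omega-\Omega)^m=0,
\end{equation}
the trace $\Tr(\mu_X)$ does not depend on the invariant connection, on $\Omega$ in its class, or on $\omega$ in a path component of the invariant symplectic forms of its class. The resulting character $\Tr^{[\omega],[\Omega]}$ of $\g$ is computed there up to relative order $\nu^2$. For $\Omega=0$ it obstructs closedness, which leads to the following questions.

\begin{problem}\label{problem}
What is $\Tr^{[\omega],[\Omega]}$ to all orders? If $\Tr^{[\omega],0}$ vanishes, is $\ast_{\nabla,0}$ closed for some invariant $\nabla$?
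\end{problem}

Our first theorem answers the first question, for all star powers of $\mu_X$. Write $\hat A(Z)=\det^{1/2}\frac{Z/2}{\sinh(Z/2)}=\sum_j\hat A_j(Z)$, with $\hat A_j$ homogeneous of degree $2j$. Let $R$ be the curvature of $\nabla$.

\begin{theorem}\label{thm:trace}
For every invariant symplectic connection $\nabla$, every $X\in\g$ and every $N\ge0$,
\begin{equation}\label{eq:trace}
\Tr(\mu_X^{\ast N})=\frac{N!}{(2\pi\nu)^m}\sum_{2j\le m+N}\nu^{2j}\int_M\frac{(\omega-\Omega+\mu_X)^{m+N-2j}}{(m+N-2j)!}\,\hat A_j(R-\nabla X).
\end{equation}
Equivalently, as formal power series in $X$,
$$\Tr\big(\exp_\ast(\mu_X/\nu)\big)=\frac1{(2\pi)^m}\int_Me^{(\omega-\Omega+\mu_X)/\nu}\,\hat A(R-\nabla X).$$
\end{theorem}

By polarization this determines the trace on the whole subalgebra generated by the $\mu_X$. It also removes the path condition from the theorem of \cite{FL}.

\begin{corollary}\label{cor:inv}
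Under \eqref{norm}, the traces $\Tr(\mu_X^{\ast N})$ depend only on the action and on the class $[\omega-\Omega]$. For $\Omega=0$ we have
$$(2\pi\nu)^m\Tr^{[\omega],0}=\sum_{j=1}^{\lfloor(m+1)/2\rfloor}\nu^{2j}\cF_j,$$
where
$$\cF_j(X)=\int_M\frac{(\omega+\mu_X)^{m+1-2j}}{(m+1-2j)!}\,\hat A_j(R-\nabla X).$$
\end{corollary}

The character $\cF_1$ is, up to a constant, the invariant of \cite{L2}. The answer to the second question depends on the group.

\begin{definition}
We call $G$ \emph{saturated} if $\g$ contains every Hamiltonian vector field that commutes with $G$ and is Killing for all $G$-invariant Riemannian metrics.
\end{definition}

Tori are saturated (Lemma \ref{lem:torus}), and this includes the trivial group. Clearly $G$ is also saturated if $\g$ consists of all Hamiltonian Killing fields of some metric.

The trace density is a \emph{formal} moment map on the space of symplectic connections \cite{L3}, so we look for its zeros among formal points. A \emph{formal symplectic connection} is a series $\nabla=\nabla^0+\sum_{k\ge1}\nu^kA_k$, where $\nabla^0$ is a symplectic connection and $A_k\in\Gamma(S^3T^*M)$. Fedosov's construction applies to it without change.

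\begin{theorem}\label{thm:closed}
Let $G$ be saturated. There is an invariant formal symplectic connection $\nabla$ with $\ast_{\nabla,0}$ closed if and only if $\cF_j=0$ for $1\le j\le\lfloor(m+1)/2\rfloor$. In particular, taking $G$ trivial, such a connection exists on every compact symplectic manifold.
\end{theorem}

More generally, Theorem \ref{thm:density} describes all trace densities for any fixed $\Omega$. Both results rest on the solution of a nonlinear equation for ordinary connections. Let $\cK$ be the span of $1$ and the functions $\mu^0_X$ with $X$ central in $\g$.

\begin{theorem}\label{thm:image}
Let $G$ be saturated and let $\nabla$ be an invariant symplectic connection. A function $h\in C^\infty(M)^G$ is the Cahen--Gutt momentum of an invariant symplectic connection if and only if $h-\cM(\nabla)$ is $L^2$-orthogonal to $\cK$. In particular, an invariant connection of constant momentum exists if and only if $\cF_1=0$.
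\end{theorem}

The hypothesis on $G$ cannot be omitted.

\begin{theorem}\label{thm:example}
Let $m\ge3$, and let $G=SU(m)$ act on the blow-up of $\bfC P^m$ at a point, with an invariant K\"ahler form in the anticanonical class. Then $\Tr^{[\omega],0}=0$ on $\g$, but $\ast_{\nabla,0}$ is not closed for any invariant symplectic connection, formal or not.
\end{theorem}

Thus the second question of Problem \ref{problem} has a negative answer in general, and a positive one for saturated groups and formal connections. We do not decide whether, for saturated $G$, the connection in Theorem \ref{thm:closed} can be taken independent of $\nu$, as is asked in \cite[Problem 1.1]{FL}. For such connections we solve only the first equation, $\cM(\nabla)=\mathrm{const}$.

The case $N=0$ of Theorem \ref{thm:trace} is the algebraic index theorem of Fedosov \cite{Fed} and Nest--Tsygan \cite{NT}. We deduce the general case from it by quantizing an associated bundle, the usual finite-dimensional approximation to equivariant cohomology. Related results are Fedosov's spectral theorem \cite{Fed2} and the index theorem for discrete groups of \cite{GKN}. Connections of constant momentum have been studied on surfaces and on homogeneous and K\"ahler manifolds, see \cite{Fox,L1,L2}, but we know of no earlier existence theorem on general symplectic manifolds. Our use of rapid oscillations to produce quadratic terms comes from convex integration \cite{Gro}.

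The paper is arranged as follows. Section 2 collects the facts that we use. Section 3 proves Theorem \ref{thm:trace}, and section 4 proves Theorem \ref{thm:image}. In section 5 we prescribe the trace density and obtain Theorem \ref{thm:closed}. In section 6 we compute the obstruction on Fano manifolds and prove Theorem \ref{thm:example}.

\section{Preliminaries}

We keep the conventions of \cite{FL}. The fibers of the Weyl bundle $W$ carry the product $\circ$ with $[y^i,y^j]=\nu\Lambda^{ij}$, where $\Lambda=(\omega_{ij})^{-1}$, and the Weyl degree with $\deg y^i=1$, $\deg\nu=2$. The Fedosov connection is
$$D=\partial+\frac1\nu[\gamma,\cdot],\qquad\gamma=\omega_{ij}y^idx^j+r,$$
where $\partial$ is induced by $\nabla$. Its Weyl curvature $\Theta=\overline R+\partial\gamma+\frac1\nu\gamma\circ\gamma$ equals $-\omega+\Omega$. Flat sections correspond to formal functions by setting $y=0$.

The normalized trace is defined for any connection of this form with central Weyl curvature. It is characterized by agreeing with the trace $(2\pi\nu)^{-m}\int dV$ of the Moyal product under every local trivialization. Hence it is local, and it is preserved by isomorphisms of Weyl bundles with connection \cite[\S5.6]{Fed}, \cite[\S4]{FFS}.

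\begin{theorem}[\cite{Fed,NT}, see also \cite{FFS}]\label{thm:index}
Let $(E,\sigma)$ be a compact symplectic manifold of dimension $2n$. Let $\partial$ be induced by a connection on $TE$ preserving $\sigma$, with curvature $R$. Suppose that $\gamma-\sigma_{ij}y^idx^j$ has Weyl degree at least $2$, and that $\partial+\frac1\nu[\gamma,\cdot]$ has central Weyl curvature $\Theta$. Then
$$\Tr(1)=(2\pi)^{-n}\int_Ee^{-\Theta/\nu}\hat A(R).$$
\end{theorem}

Torsion is allowed here, since a change of $\partial$ can be absorbed in the quadratic part of $\gamma$.

Let $\nabla$ be invariant, let $X\in\g$, and put $K=\frac12\nabla_i\nabla_j\mu^0_X\,y^iy^j$. By \cite{GR} and the proof of \cite[Proposition 4.1]{FL}, the Lie derivative on $\Gamma(W)$ and the flat section $\hat\mu$ corresponding to $\mu_X$ are
\begin{equation}\label{eq:hatmu}
L_X=\partial_X+\frac1\nu[K,\cdot],\qquad\hat\mu=\mu_X-i(X)\gamma+K.
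\end{equation}

We identify a difference of symplectic connections with the symmetric tensor $A(U,V,W)=\omega(A(U)V,W)$, and multiply symmetric tensors as polynomials. On $S^3T^*M$ we have the symplectic pairing
$$\langle A,B\rangle=\Lambda^{i_1j_1}\Lambda^{i_2j_2}\Lambda^{i_3j_3}A_{i_1i_2i_3}B_{j_1j_2j_3}.$$
It satisfies $\langle(d\psi)^3,B\rangle=B(X_\psi,X_\psi,X_\psi)$. The operator $P_\nabla f=L_{X_f}\nabla$ is the symmetrization of $\nabla^3f$ plus a curvature term linear in $df$, so its symbol is $\xi^3$. Define $P_\nabla^*$ and a symmetric bilinear operator $\cQ$ by
\begin{align*}
\int_Mf\,P^*_\nabla A\,dV&=\int_M\langle P_\nabla f,A\rangle\,dV,\\
\int_Mf\,\cQ(A,B)\,dV&=\frac12\int_M\langle L_{X_f}A,B\rangle\,dV,
\end{align*}
and put $\cQ(A)=\cQ(A,A)$. The theorem of Cahen and Gutt \cite{CG} says that, with the appropriate choice of overall sign, the derivative of $\cM$ at $\nabla$ is $P_\nabla^*$. Since $P_{\nabla+A}f=P_\nabla f+L_{X_f}A$, this gives
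\begin{equation}\label{eq:quad}
\cM(\nabla+A)=\cM(\nabla)+P_\nabla^*A+\cQ(A).
\end{equation}
By \cite[Proposition 5.1]{FL},
\begin{equation}\label{eq:rho}
\rho^{\nabla,\Omega}=1-\nu\,m\frac{\Omega_1\wedge\omega^{m-1}}{\omega^m}+\nu^2\big(c_0\cM(\nabla)+\rho_2'\big)+O(\nu^3),
\end{equation}
where $c_0\neq0$ is a universal constant and $\rho_2'$ does not depend on $\nabla$.

Each coefficient of the star product, of its local equivalence with the Moyal product, and of the trace density depends polynomially on the connection. For a formal connection all of these are obtained by substituting the series. In particular \eqref{eq:rho} holds for formal connections, and so will \eqref{eq:trace}.

We write $M^\circ$ for the union of the principal orbits. It is open and of full measure, and $M^\circ/G$ is a connected manifold. Its dimension is the \emph{cohomogeneity}. Invariant tensors on $M^\circ$ are sections of vector bundles over $M^\circ/G$, whose fibers consist of the tensors fixed by the isotropy group.

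\begin{lemma}\label{lem:torus}
A torus is saturated.
\end{lemma}

\begin{proof}
If $X$ is Killing for all invariant metrics, it preserves all invariant symmetric $2$-tensors. Considering $ug$ and $\beta^2$, we see that it preserves all invariant functions $u$ and $1$-forms $\beta$. Hence $X=\sum c_aX_a$ on $M^\circ$, where the $X_a$ form a basis of $\g$. For connection forms $\theta_a$ on $M^\circ\to M^\circ/G$ we get $dc_a=L_X\theta_a=0$.
\end{proof}

\section{Trace formula}

We use the following functional calculus. Let $a=(a_1,\dots,a_k)$ be commuting flat sections whose parts of Weyl degree $0$ are $a^0$, and let $\chi$ be smooth. The Taylor series
$$\chi(a)=\sum_\beta\frac1{\beta!}\partial^\beta\chi(a^0)\,(a-a^0)^{\circ\beta}$$
converges in the Weyl filtration to a flat section. This operation commutes with isomorphisms of Weyl bundles.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
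Both sides of \eqref{eq:trace} are polynomial in $X$, and every $X$ lies in the Lie algebra of a torus. So we may assume that $X$ generates an action of $\bfR/\bfZ$. Write $\mu=\mu_X$. By the binomial theorem, the set of formulas \eqref{eq:trace} for $\mu$ is equivalent to the set for $\mu+c$, where $c\in\bfR$. So we may also assume $\mu^0>0$.

\smallskip
\emph{Step 1. A quantization of an associated bundle.}
Let $B=\bfR^{2N}/\bfZ^{2N}$ have coordinates $(p_a,q_a)$. Let $S\to B$ be a principal $\bfR/\bfZ$-bundle with connection form $\alpha$ and curvature $F=d\alpha=\sum dp_a\wedge dq_a$. Let $E$ be the quotient of $S\times M$ by the diagonal action. For a form $\beta$ on $M$ put $\beta^h=\beta-\alpha\wedge i(X)\beta$. Then
$$\sigma=\omega+d(\mu^0\alpha)=\omega^h+\mu^0F$$
descends to a symplectic form on $E$.

On $S\times M$, adjoin to $W$ generators $\xi_a,\eta_a$ of degree $1$ whose only nonzero commutators are $[\xi_a,\eta_a]=\nu$. Put
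$$\partial'=\partial+\frac1\nu[\alpha K,\cdot],\qquad\gamma'=\gamma^h+\sum_a(\xi_a\,dq_a+\hat\mu\,\eta_a\,dp_a).$$
By \eqref{eq:hatmu}, the derivative $\partial'$ along the generator of the diagonal action is the Lie derivative. The form $\gamma'$ is invariant and horizontal. So $D'=\partial'+\frac1\nu[\gamma',\cdot]$ descends to the Weyl bundle of $T^vE\oplus\bfR^{2N}$, where $T^vE$ is the vertical tangent bundle. The form $\gamma'$ has no part of degree $0$, and its part of degree $1$ identifies $T^vE\oplus\bfR^{2N}$ with $(TE,\sigma)$.

By \eqref{eq:hatmu} again, $D'=D+\frac1\nu[\tau,\cdot]$ with
$$\tau=\alpha(\hat\mu-\mu)+\sum_a(\xi_a\,dq_a+\hat\mu\,\eta_a\,dp_a).$$
Since $D\hat\mu=0$, we have $D\tau=F\hat\mu-d(\mu\alpha)$. Also $\frac1\nu\tau\circ\tau=-F\hat\mu$. Hence the Weyl curvature of $D'$ is central and equals
$$-\big(\omega-\Omega+d(\mu\alpha)\big)=-\big((\omega-\Omega)^h+\mu F\big).$$

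The connection $\partial'$ is induced by $\nabla-\alpha\nabla X$ on $T^vE$. Its curvature is $R^h-F\,\nabla X$, because $L_X\nabla=0$ gives $\nabla(\nabla X)=-i(X)R$. Now apply Theorem \ref{thm:index} and integrate along the fibers. Since $\int_BF^N=N!$, we obtain
\begin{equation}\label{eq:E1}
\Tr_E(1)=(2\pi\nu)^{-N}\times\big(\text{right hand side of \eqref{eq:trace}}\big).
\end{equation}

\smallskip
\emph{Step 2. The covering is a product.}
Let $\tilde E$ be the pull-back of $E$ to $\bfR^{2N}$. Choose a section of $S$ over $\bfR^{2N}$ along which $\alpha=\sum p_a\,dq_a$. It identifies $\tilde E$ with $M\times\bfR^{2N}$.

On a second copy of $M\times\bfR^{2N}$, with coordinates $(p',q)$ on the last factor, consider the connection
$$D+\frac1\nu\Big[\sum_a(\xi_a\,dq_a+\eta_a\,dp'_a),\cdot\Big].$$
It defines the tensor product of $\ast_{\nabla,\Omega}$ with the Moyal product. The flat sections corresponding to $p'_a$ and $q_a$ are $p'_a+\xi_a$ and $q_a-\eta_a$. Let $D^0$ be its pull-back to $\tilde E$ under the diffeomorphism given by $p'=\mu^0p$.

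Put $u=\hat\mu-\mu^0$, $w=\sum p_a\eta_au$ and $Z=\frac1\nu[w,\cdot]$. The section $w$ has degree at least $2$, so $e^Z$ is a well-defined automorphism of the Weyl bundle. We compute
$$D^0w=\sum_a\big(u\eta_a\,dp_a-p_a\eta_a\,d\mu^0+p_au\,dq_a\big).$$
This commutes with $w$, and therefore
\begin{align*}
e^{-Z}D^0e^Z&=D^0+\frac1\nu[D^0w,\cdot]\\
&=D+\frac1\nu\Big[\sum_a\big((\xi_a+p_au)\,dq_a+\hat\mu\,\eta_a\,dp_a\big),\cdot\Big]=D'.
\end{align*}
Thus the pull-back followed by $e^{-Z}$ is an isomorphism from the product quantization to that of $\tilde E$. It fixes $\hat\mu$ and $q_a-\eta_a$, and sends $p'_a+\xi_a$ to $p_a\hat\mu+\xi_a$.

\smallskip
\emph{Step 3. A second computation of $\Tr_E(1)$.}
Take $\chi\in C_c^\infty(\bfR^N)$ whose $\bfZ^N$-translates have sum $1$. Consider the compactly supported flat section
$$e=\chi(p+\hat\mu^{-1}\xi)\circ\chi(q-\eta)$$
on $\tilde E$. The sections $\hat\mu,\xi_a,\eta_a$ come from $E$, so the translates of $e$ by the deck group $\bfZ^{2N}$ have sum $1$. As the trace is local, $\Tr_E(1)=\Tr_{\tilde E}(e)$.

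By Step 2, $e$ corresponds to the product of $\chi(p'/\mu)$ and $\chi(q)$, the former being taken in the functional calculus of $\mu$. The normalized trace of the product quantization is $(2\pi\nu)^{-N}\int\Tr(\cdot)\,dp'dq$. The integral of a Moyal product is the integral of the pointwise product. Finally, $\int\chi(q)\,dq=1$ and $\int\chi(p'/t)\,dp'=t^N$ for $t>0$. Hence
$$\Tr_E(1)=(2\pi\nu)^{-N}\Tr(\mu^{\ast N}).$$
Comparison with \eqref{eq:E1} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inv}]
The forms $\omega-\Omega+\mu_X$ and $\hat A_j(R-\nabla X)$ are closed for the Cartan differential $d-i(X)$. The equivariant class of the second does not depend on the invariant connection \cite[Chapter 7]{BGV}. Two equivariant extensions of $[\omega-\Omega]$ differ by an equivariantly exact form and a constant depending linearly on $X$. The condition \eqref{norm} reads $\int_M(\omega-\Omega+\mu_X)^{m+1}=0$, so it fixes this constant. The orientation is determined by $[\omega]$. The first claim therefore follows from \eqref{eq:trace}. The second is the case $N=1$, where the term $j=0$ vanishes by \eqref{norm}.
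\end{proof}

\section{Prescribing the Cahen--Gutt momentum}

In this section $G$ is saturated, and connections are invariant and independent of $\nu$. Let $\cK_\nabla$ be the finite-dimensional space of invariant functions in $\ker P_\nabla$. It contains $\cK$, and we call $\nabla$ \emph{regular} if $\cK_\nabla=\cK$. Let $\cS$ be the set of momenta of regular connections. By \eqref{eq:quad}, the condition in Theorem \ref{thm:image} is necessary and does not depend on $\nabla$. We shall prove that every $h$ satisfying it belongs to $\cS$.

The idea is that $\cS$ is open in a weak topology and is stable under adding the following terms $\cQ(a)$.

\begin{definition}
A tensor $a=\zeta a_0$ is \emph{admissible} if, for some invariant open set $U$:
\begin{enumerate}
\item $\zeta\in C_c^\infty(U)^G$, and $a_0$ is an invariant symmetric $3$-tensor on $U$ which is nowhere the cube of a covector (in particular nowhere zero);
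\item $a_0(X_\psi,X_\psi,X_\psi)=0$ for an invariant function $\psi$ on $U$ without critical points.
\end{enumerate}
We then put $a_\lambda=\sqrt2\cos(\lambda\psi)\,a$ for $\lambda>0$. The tensor $a=0$ is admissible.
\end{definition}

Fix $s=3/4$, and let $\|\cdot\|_t$ be the norm of the H\"older--Zygmund space $C^t$. Pseudodifferential operators of order $k$ map $C^t$ to $C^{t-k}$ \cite[Chapter 13, \S8]{Tay}. For $t>1/2$, multiplication is bounded from $C^t\times C^{t-1}$ to $C^{t-1}$ \cite[\S2.8]{BCD}. In coordinates, $\cQ(A,B)$ is a sum of terms $\partial(c\,\partial A\,B)$ and $\partial^\beta(cAB)$, with $c$ smooth and $|\beta|\le2$. Hence
\begin{equation}\label{eq:bil}
\|\cQ(A,B)\|_{t-2}\le C_t\|A\|_t\|B\|_t\qquad(t=s,s+1,\dots).
\end{equation}

\begin{lemma}\label{lem:osc}
Let $a$ be admissible, let $P=P_\nabla$, and let $\cY$ be the space of invariant elements of $C^{s-3}$ orthogonal to $\cK_\nabla$. There is an equivariant pseudodifferential operator $T$ of order $-3$ with $P^*T=1$ on $\cY$ such that, as $\lambda\to\infty$,
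$$\|P^*a_\lambda\|_{s-3}\to0,\qquad\|\cQ(a_\lambda)-\cQ(a)\|_{s-3}\to0,$$
and the operator $y\mapsto\cQ(a_\lambda,Ty)$ from $\cY$ to $C^{s-3}$ tends to $0$ in norm.
\end{lemma}

\begin{proof}
Fix an invariant metric $(\cdot,\cdot)$ on $S^3T^*M$, and define $J$ by $\langle A,JB\rangle=(A,B)$. Take an invariant $\zeta_1\in C_c^\infty(U)$ with $0\le\zeta_1\le1$ and $\zeta_1=1$ on the support of $\zeta$. Put $\Pi=1-\zeta_1\mathrm{pr}$, where $\mathrm{pr}$ is the orthogonal projection onto $\bfR a_0$.

The operator $P^*J\Pi P$ is self-adjoint. It is elliptic, because $a_0$ is nowhere a cube and so $(\xi^3,\Pi\xi^3)>0$ for $\xi\ne0$. Let $\mathcal G$ be its Green operator and $\pi$ the projection onto its kernel. Let $\mathcal G_0$ be the Green operator of $P^*JP$. Put
$$T=T_1+T_2,\qquad T_1=J\Pi P\mathcal G,\qquad T_2=JP\mathcal G_0\pi.$$
If $y\in\cY$, then $y$ and $\pi y$ are orthogonal to $\ker P$, so $P^*Ty=(y-\pi y)+\pi y=y$. Note that $\langle a,T_1y\rangle=0$ pointwise, and that $T_2$ has finite rank and smooth values.

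The embeddings $C^s\subset C^0$ and $L^\infty\subset C^{s-1}$ are compact, and $\cos(\lambda\psi)\to0$ weakly-$*$ in $L^\infty(U)$. So $c\cos(\lambda\psi)\to0$ in $C^{s-1}$, uniformly for $c$ bounded in $C^s$ and supported in the support of $\zeta$. Therefore any expression
\begin{equation}\label{eq:form}
\sum_{|\beta|\le2}\partial^\beta\big(c_\beta\cos(\lambda\psi)\big)
\end{equation}
with such coefficients tends to $0$ in $C^{s-3}$. We check that, after a partition of unity, all our terms have this form.

The operator $f\mapsto\langle Pf,a\rangle$ has order $3$, and its symbol vanishes at $d\psi$. In coordinates with $x^1=\psi$, each of its third order terms thus contains some $\partial_j$ with $j\ne1$. This derivative annihilates $\cos(\lambda\psi)$, so $P^*a_\lambda$ has the form \eqref{eq:form}.

If $\langle a,B\rangle=0$, then
$$\langle L_{X_f}a_\lambda,B\rangle=\sqrt2\cos(\lambda\psi)\langle L_{X_f}a,B\rangle,$$
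which involves two derivatives of $f$ and none of $B$. Taking $B=T_1y$ deals with $\cQ(a_\lambda,T_1y)$. Taking $B=a_\lambda$ and using $2\cos^2(\lambda\psi)-1=\cos(2\lambda\psi)$ deals with $\cQ(a_\lambda)-\cQ(a)$. Finally, for $\cQ(a_\lambda,T_2y)$ we use the symmetry of $\cQ$ to let $L_{X_f}$ act on the smooth tensor $T_2y$.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $h\in\cS$.
\begin{enumerate}
\item[(a)] $h+\epsilon\in\cS$ for all smooth invariant $\epsilon\perp\cK$ with $\|\epsilon\|_{s-3}$ sufficiently small.
\item[(b)] $h+\cQ(a)\in\cS$ for every admissible $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $h=\cM(\nabla)$ with $\nabla$ regular. By \eqref{eq:quad}, the equation
$$\cM(\nabla+a_\lambda+Ty)=h+\cQ(a)+\epsilon$$
for $y\in\cY$ is
\begin{equation}\label{eq:fix}
y+2\cQ(a_\lambda,Ty)+\cQ(Ty)=\epsilon+\cQ(a)-\cQ(a_\lambda)-P^*a_\lambda.
\end{equation}
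All terms lie in $\cY$, because $\cK_\nabla=\cK$ and $L_{X_f}$ annihilates invariant tensors for $f\in\cK$. Take $a=0$ in case (a), and take $\epsilon=0$ and $\lambda$ large in case (b). By Lemma \ref{lem:osc} and \eqref{eq:bil}, the contraction principle gives a small solution $y$, at which the derivative of the left hand side is invertible on $\cY$.

The right hand side is smooth. So if $y\in C^{t-3}$, then \eqref{eq:bil} and \eqref{eq:fix} give $y\in C^{t-2}$. Thus $\nabla'=\nabla+a_\lambda+Ty$ is smooth. The derivative just mentioned is $P^*_{\nabla'}T$. As it is onto $\cY$, every element of $\cK_{\nabla'}$ is orthogonal to $\cY$. Hence $\nabla'$ is regular.
\end{proof}

Let $\cC$ be the convex cone of finite sums of functions $\cQ(a)$ with $a$ admissible. Fix $p>8m$, so that the Sobolev space $W^{-2,p}$ embeds in $C^{s-3}$. Its dual is $W^{2,p'}$, where $1/p+1/p'=1$. Put
$$\cC^*=\Big\{f\in W^{2,p'}(M)^G:\ \int_Mfc\,dV\ge0\text{ for all }c\in\cC\Big\}\supset\cK.$$
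To determine $\cC^*$ we need the following standard description of actions of cohomogeneity one.

\begin{lemma}\label{lem:circle}
If the cohomogeneity is one, then $M\setminus M^\circ$ has codimension at least $2$. There is an invariant continuous function $x$ on $M$, smooth and without critical points on $M^\circ$, such that $X_x$ generates a circle action on $M^\circ$.
\end{lemma}

\begin{proof}
Let $z$ lie on an orbit of codimension one, and let $L$ be the coadjoint stabilizer of $\mu^0(z)$. It is connected. The kernel of $\omega$ on the orbit is the line tangent to $Lz$. So $Lz$ is a circle on which $L$ acts by rotations, and $G_z$ is the kernel of this action. Thus $G_z$ acts trivially on that line, and hence on the normal line to the orbit, which is dual to it. The orbit is therefore principal, which proves the first claim.

Since $\dim L$ is constant on $M^\circ$, the set $\mu^0(M^\circ)$ meets the Weyl chamber in a single open face. Let $L$ now be the stabilizer of this face, and $\Sigma$ its preimage in $M^\circ$. The groups $G_z$, $z\in\Sigma$, are normal in $L$, so by the slice theorem they all equal one group $H$. Choose a circle in the center of $L$ not contained in $H$. Its action on $\Sigma$ extends to an action on $M^\circ=G\times_L\Sigma$ commuting with $G$. The Hamiltonian $x$ of this action is a component of the projection of $\mu^0$ to the Weyl chamber, see \cite{GS}.
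\end{proof}

\begin{lemma}\label{lem:dual}
One of the following holds.
\begin{enumerate}
\item[(i)] $\cC^*=\cK$.
\item[(ii)] The cohomogeneity is one, the function $x$ of Lemma \ref{lem:circle} is smooth on $M$, the space $\cK$ is spanned by $1$ and $x$, and every element of $\cC^*$ is a concave function of $x$.
\end{enumerate}
In both cases $\cC^*\cap(-\cC^*)=\cK$.
\end{lemma}

\begin{proof}
For a transitive action (i) is trivial, so assume that the cohomogeneity is positive. Let $f\in\cC^*$ and $X=X_f$, and put $q(a)=\langle L_Xa,a\rangle$. All identities involving $X$ are meant almost everywhere.

Work on an invariant open subset of $M^\circ$ with an invariant function $\psi$ without critical points. Put $v=d\psi$ and $Y=X_\psi$, and choose an invariant $1$-form $\theta$ with $\theta(Y)=1$. Let $\cA$ be the space of invariant symmetric $3$-tensors $a$ with $\langle v^3,a\rangle=0$.

\smallskip
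\emph{Step 1. We have $q\ge0$ on $\cA$.}
Since $q(\zeta a)=\zeta^2q(a)$ and $\zeta$ is arbitrary, this holds on the open set where $a$ is not a cube. The cubes form a closed algebraic cone which does not contain $v^2\theta$. So at each point $a+tv^2\theta$ is a cube for only finitely many $t$. The claim follows by letting $t\to0$ through rational values.

\smallskip
\emph{Step 2. The field $X$ annihilates invariant functions.}
For an invariant function $u$ and an integer $n$, take
$$a=\cos(nu)\,v^2\theta+\sin(nu)\,v\theta^2\in\cA.$$
Since $\langle v^2\theta,v\theta^2\rangle=-1/3$, we find $q(a)=\frac n3X(u)+O(1)$ at almost every point. Letting $n\to\pm\infty$ gives $X(u)=0$.

Consequently $L_Xv=0$ and $L_XY=0$, and $L_X$ is linear over invariant functions. So $q$ is a pointwise quadratic form, with polar form $\langle L_Xa,b\rangle$. A null vector of a nonnegative form lies in its radical, and the symplectic orthogonal of $\cA$ among invariant tensors is $\bfR v^3$. Hence
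\begin{equation}\label{eq:null}
a\in\cA,\quad q(a)=0\quad\Longrightarrow\quad L_Xa\in\bfR v^3.
\end{equation}
For every invariant $1$-form $\beta$ we have $q(v^2\beta)=0$, because $\Lambda(v,v)=0$. Thus
\begin{equation}\label{eq:beta}
L_X\beta\in\bfR v.
\end{equation}
For an invariant symmetric $2$-tensor $b$ we have $vb\in\cA$, and $q(vb)$ is a constant multiple of $\Lambda(L_X\beta,\beta)$, where $\beta=i(Y)b$.

\smallskip
\emph{Step 3. Cohomogeneity at least two.}
We can choose two functions $\psi$ with independent differentials, so \eqref{eq:beta} gives $L_X\beta=0$. Then $q(vb)=0$, and \eqref{eq:null} gives $L_Xb\in\bfR v^2$ for both choices of $v$. Hence $L_Xb=0$. Thus $X$ is a weak Killing field of every invariant metric on $M$, and it is smooth by elliptic regularity. By saturation $f\in\cK$, so (i) holds.

\smallskip
\emph{Step 4. Cohomogeneity one.}
Take $\psi=x$ on $M^\circ$, and take $\theta$ invariant under the circle as well. Write $f=F(x)$, so that $X=F'Y$ and $L_X\theta=F''v$. Then $0\le q(v\theta^2)=-\frac23F''$, so $F$ is concave.

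If all $f\in\cC^*$ are constant, then (i) holds. Otherwise choose $f$ and a point where $F'\ne0$. For invariant $\beta$ and $b$ annihilated by $i(Y)$, we have $L_X=F'L_Y$ on both, and $q(vb)=0$. By \eqref{eq:beta} and \eqref{eq:null}, near this point $L_Y\beta\in\bfR v$ and $L_Yb\in\bfR v^2$. But $L_Y$ generates a circle action fixing $v$, and the image of such a generator meets its kernel trivially. So $L_Y\beta=0$ and $L_Yb=0$.

Every invariant symmetric $2$-tensor has the form $b+\theta\beta+u\theta^2$. Hence the circle acts trivially on one fiber of the bundle of these tensors over $M^\circ/G$. Its weights are constant, so it acts trivially on all fibers.

Thus the circle acts on $M^\circ$ by isometries of every invariant metric of $M$. Since $M\setminus M^\circ$ has codimension at least $2$, the metric completion of $M^\circ$ is $M$. So the action extends to $M$, and it is smooth by the Myers--Steenrod theorem. Then $x$ is smooth, and $x\in\cK$ by saturation. Every element of $\cK$ is both concave and convex in $x$, which gives (ii) and the last assertion.
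\end{proof}

\begin{lemma}\label{lem:regular}
Regular connections exist.
\end{lemma}

\begin{proof}
Choose $\nabla$ with $\dim\cK_\nabla$ minimal, and let $f\in\cK_\nabla$. For invariant $A$, the spaces $\cK_{\nabla+tA}$ are the kernels of an analytic family of self-adjoint elliptic operators on invariant functions. By minimality their dimension is constant for small $t$. So $f$ extends to a smooth family $f_t\in\cK_{\nabla+tA}$, and differentiation gives $L_{X_f}A=-P_\nabla\dot f$. It follows that $\int_Mf\cQ(A)\,dV=0$ whenever $P_\nabla^*A=0$.

Apply this to $A=a_\lambda-TP_\nabla^*a_\lambda$, where $a$ is admissible. By Lemma \ref{lem:osc} and \eqref{eq:bil}, $\cQ(A)\to\cQ(a)$ in $C^{s-3}$ as $\lambda\to\infty$. Hence $\pm f\in\cC^*$, and $f\in\cK$ by Lemma \ref{lem:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
Let $h$ satisfy the condition of the theorem. It is enough to find a regular $\nabla$ such that
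\begin{equation}\label{eq:goal}
\int_M\big(h-\cM(\nabla)\big)f\,dV\ge0\qquad\text{for all }f\in\cC^*.
\end{equation}
Indeed, by the Hahn--Banach theorem and averaging over $G$, the function $h-\cM(\nabla)$ then lies in the $W^{-2,p}$-closure of $\cC$. So $h=\cM(\nabla)+\epsilon+c$, where $c\in\cC$ and $\|\epsilon\|_{s-3}$ is as small as we like. Part (a) of Proposition \ref{prop:stable}, followed by finitely many applications of part (b), gives $h\in\cS$.

In case (i) of Lemma \ref{lem:dual}, every regular connection satisfies \eqref{eq:goal}.

Consider case (ii). Keep $v=dx$, $Y=X_x$ and $\theta$ as in Step 4 above, and fix an invariant metric. The function $x$ is Morse--Bott and identifies $M/G$ with an interval $[x_-,x_+]$. Let $d$ be the distance to the endpoints. The push-forward of $dV$ is $w(x)\,dx$, where $w$ is positive in the interior and comparable to a power of $d$ near each endpoint.

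For a smooth invariant $e\perp\cK$, put $U_e(x)=-\int_{x_-}^x(x-t)e(t)w(t)\,dt$. Then
\begin{equation}\label{eq:U}
\int_Me\,F(x)\,dV=-\int F''U_e\,dx,\qquad|U_e|\le Cwd^2,
\end{equation}
for smooth $F$. By approximation of concave functions, \eqref{eq:goal} will follow from $U_{h-\cM(\nabla)}\ge0$.

Start with any $\nabla$, and put $\varphi=\nabla^2x(Y,Y)$. Since $x$ is Morse--Bott, $|Y|^2$ is comparable to $d$. For the same reason $\varphi$ is comparable to $d$ near $x_-$, and $-\varphi$ is comparable to $d$ near $x_+$. Adding $A$ to $\nabla$ adds $A(Y,Y,Y)$ to $\varphi$. As $Y\in\g$, we have
\begin{equation}\label{eq:chain}
P_\nabla F(x)=F'''v^3+3F''v\,\nabla^2x,\qquad L_{X_{F(x)}}A=3F''v\,i(Y)A.
\end{equation}
We modify $\nabla$ twice.

First let $\nabla^1=\nabla+k(x)\theta^3$, with $k\in C_c^\infty(x_-,x_+)$. By \eqref{eq:chain}, $\cQ(k\theta^3)=0$ and
$$U_{h-\cM(\nabla^1)}=U_{h-\cM(\nabla)}-(wk)'-c\,k,$$
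where $c$ is a smooth function on $(x_-,x_+)$ independent of $k$. Fix an interior point $x_0$. Choose $k$ so that $\varphi^1=\varphi+k$ has the sign of $x_0-x$ in the interior. This prescribes $k(x_0)$, but allows $k'(x_0)$ to be arbitrarily negative. We can therefore arrange that $U_{h-\cM(\nabla^1)}>0$ near $x_0$.

Next let $\nabla^2=\nabla^1+tb$, where $b=(x_0-x)v^2Y^\flat$ and $Y^\flat$ is the metric dual of $Y$. This tensor is smooth on $M$. By \eqref{eq:chain}, $\cQ(b)=0$ and
$$U_{h-\cM(\nabla^2)}=U_{h-\cM(\nabla^1)}+t\,w\,(x_0-x)|Y|^2\varphi^1.$$
The coefficient of $t$ is nonnegative. Outside any neighborhood of $x_0$ it is bounded below by a positive multiple of $wd^2$. By \eqref{eq:U}, the right hand side is nonnegative for large $t$.

Finally, this last connection is regular. Since $b(Y,Y,Y)=0$, pairing the first formula of \eqref{eq:chain} with $v^2\theta$ gives $F''\varphi^1$. So $F(x)\in\cK_{\nabla^2}$ forces $F$ to be affine. This proves $h\in\cS$ in all cases.

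For the last statement, \eqref{eq:rho} and Corollary \ref{cor:inv} give $\cF_1(X)=c_0\int_M\cM(\nabla)\mu^0_X\,dV$ when $\mu^0_X$ has mean zero. This vanishes on $[\g,\g]$. So $\cF_1=0$ exactly when the mean value of $\cM(\nabla)$ satisfies the condition imposed on $h$.
\end{proof}

\section{Prescribing the trace density}

We now show that the cases $N=0,1$ of the trace formula are the only constraints on the trace density beyond order $\nu$.

\begin{theorem}\label{thm:density}
Let $G$ be saturated, and fix $\Omega$ and $\mu$. A series $\rho\in C^\infty(M)^G[[\nu]]$ equals $\rho^{\nabla,\Omega}$ for some invariant formal symplectic connection $\nabla$ if and only if
\begin{enumerate}
\item[(a)] $\rho=1-\nu\,m\,\Omega_1\wedge\omega^{m-1}/\omega^m+O(\nu^2)$, and
\item[(b)] $(2\pi\nu)^{-m}\int_M\rho\,dV$ and $(2\pi\nu)^{-m}\int_M\rho\,\mu_X\,dV$ are given by the right hand side of \eqref{eq:trace} for $N=0$ and $N=1$ respectively, for all $X\in\g$.
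\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from \eqref{eq:rho} and Theorem \ref{thm:trace}. Conversely, assume (a) and (b). For every invariant formal $\nabla$, the difference $\rho-\rho^{\nabla,\Omega}$ is $O(\nu^2)$ and is orthogonal to $1$ and to all $\mu_X$. So its lowest nonzero coefficient is an invariant function orthogonal to $\cK$.

By \eqref{eq:rho} and section 4, there is therefore a regular $\nabla^0$ with $\rho-\rho^{\nabla^0,\Omega}=O(\nu^3)$. Suppose that $\nabla=\nabla^0+\cdots+\nu^{k-1}A_{k-1}$ satisfies
$$\rho-\rho^{\nabla,\Omega}=\nu^{k+2}u+O(\nu^{k+3}),\qquad k\ge1.$$
By \eqref{eq:rho} and \eqref{eq:quad}, adding $\nu^kA_k$ changes the density by
$$c_0\nu^{k+2}P^*_{\nabla^0}A_k+O(\nu^{k+3}).$$
Since $u\perp\cK=\cK_{\nabla^0}$, we can take $A_k=c_0^{-1}Tu$, where $T$ is given by Lemma \ref{lem:osc} with $a=0$. Induction on $k$ completes the proof.
\end{proof}

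\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $\Omega=0$, and normalize $\mu$ by \eqref{norm}. Take for $\rho$ the formal constant determined by the first condition in (b). It satisfies (a). Since $\int_M\mu_X\,dV=0$, the second condition in (b) says that all the $\cF_j$ vanish.
\end{proof}

\section{Computations on Fano manifolds}

The characters $\cF_j$ are of the type introduced by Futaki \cite{Fut} in connection with asymptotic Chow semistability. For the anticanonical class they have the following interpretation.

\begin{proposition}\label{prop:fano}
Let $M$ be a Fano manifold with a K\"ahler form $\omega\in2\pi c_1(M)$, and let $G$ act by holomorphic isometries. Then $\Tr^{[\omega],0}(X)=0$ if and only if $X$ has trace zero on $H^0(M,K_M^{-k})$ for all $k\ge0$.
\end{proposition}

\begin{proof}
Normalize $\mu_X$ by \eqref{norm}. The equivariant first Chern class $c_1^G$ is represented by $(\omega+\mu_X)/2\pi+\ell(X)$ for some $\ell\in\g^*$. Put $n(t)=\int_Me^{tc_1}\hat A(M)$, and let $w(t)$ be the part linear in $X$ of $\int_Me^{tc_1^G}\hat A^G(M)$. Then
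$$w(t)=\ell(X)\,t\,n(t)+\sum_{j\ge1}b_j\,t^{m+1-2j}\cF_j(X),$$
with universal constants $b_j\ne0$.

The Todd class is $e^{c_1/2}\hat A$. By Kodaira vanishing and the equivariant Riemann--Roch formula \cite[Chapter 8]{BGV}, the dimension of $H^0(M,K_M^{-k})$ is $n(k+\frac12)$. The trace of $X$ on this space is a fixed nonzero multiple of $w(k+\frac12)$. In particular $n(\frac12)=1$ and $w(\frac12)=0$.

If all $\cF_j(X)$ vanish, then $t=\frac12$ gives $\ell(X)=0$, so $w=0$. Conversely, if $w=0$, the coefficient of $t^{m+1}$ gives $\ell(X)=0$, and then all $\cF_j(X)$ vanish.
\end{proof}

For example, let $M$ be a toric Fano manifold with anticanonical polytope $\Delta$. By Theorem \ref{thm:closed}, it carries a torus-invariant formal connection with $\ast_{\nabla,0}$ closed exactly when the lattice points of $k\Delta$ have sum zero for every $k$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
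The character $\Tr^{[\omega],0}$ vanishes on $\mathfrak{su}(m)$, which is semisimple.

The action extends to $U(m)$, with the same orbits. At a generic point the isotropy groups are $SU(m-1)$ and $U(m-1)$. They act on the tangent space $\bfC\oplus\bfC^{m-1}$ through the second summand. Since $m\ge3$, they have the same orbits there, and hence the same invariant polynomials. So every $SU(m)$-invariant symmetric tensor on $M$ is $U(m)$-invariant.

This applies to the K\"ahler metric, and to the difference between its Levi-Civita connection and any other $SU(m)$-invariant symplectic connection. Hence every $SU(m)$-invariant formal symplectic connection is $U(m)$-invariant. If $\ast_{\nabla,0}$ were closed for one of them, $\Tr^{[\omega],0}$ would vanish on $\mathfrak u(m)$. By Proposition \ref{prop:fano}, the barycenter of the polytope
$$\Delta=\Big\{u\in\bfR^m:\ u_i\ge-1,\ -1\le\sum u_i\le1\Big\}$$
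would then be the origin. But the integral of $\sum u_i$ over $\Delta$ is a positive multiple of $\int_{-1}^1t(t+m)^{m-1}dt>0$, a contradiction.
\end{proof}

\end{document}
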